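\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\hat f}
\newcommand{\hl}{{\hat\lambda}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cv}{\mathrm{CV}}

\begin{document}
\title{Prediction error of cross-validation with refitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross-validation measures the accuracy of estimates computed from parts of the sample, but the estimate that is reported is recomputed from all of it. We prove an oracle inequality for this final estimate. It holds for the Lasso and for least squares with any other convex penalty, with no assumption on the covariates, the dimension or the regression function. The cost of refitting is bounded by an observable quantity, a weighted count of the observations whose training and held-out residuals differ in sign. As the number of folds grows, this cost vanishes unless the final estimate nearly interpolates a positive fraction of the data. The proof rests on a distribution-free inequality, which says that the signs of the residuals of a convex procedure do not overfit. The same method shows that, for every convex penalty, in-sample error controls truncated out-of-sample error, and leave-one-out cross-validation is consistent in the absence of near-interpolation.
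\end{abstract}

\maketitle

\section{Introduction}
The Lasso of Tibshirani \cite{tibs} is seldom run with a tuning parameter fixed in advance. One selects the parameter by $V$-fold cross-validation, and then runs the Lasso once more on the whole sample. We fix notation for this procedure in a form that also covers other convex methods. Let $(x_1,y_1),\ldots,(x_n,y_n)$ be i.i.d.~copies of a pair $(x,y)$ with
\begin{equation}\label{model}
y=f^*(x)+\ve\,,
\end{equation}
where $x$ takes values in an arbitrary measurable space. Let $\mathcal F$ be a vector space of real measurable functions on that space. It need not contain $f^*$. A \emph{penalty} is a convex function $g:\mathcal F\to(-\infty,\infty]$ that is not identically infinite. The \emph{fit} with penalty $g$ on a set $B$ of observations is a minimizer over $\mathcal F$ of
\begin{equation}\label{fit}
\frac{1}{2|B|}\sum_{i\in B}(y_i-f(x_i))^2+g(f)\,.
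\end{equation}
We assume that minimizers exist. Ties may be broken by any measurable rule that ignores the order of the observations. When $x$ is a row vector in $\rr^p$ and $f(x)=x\beta$, the choice $g=\lambda|\beta|_1$ gives the penalized Lasso. Taking $g=0$ on $\{|\beta|_1\le K\}$ and $g=\infty$ elsewhere gives the constrained Lasso. The elastic net, the group Lasso, nuclear norm regression, kernel ridge regression and convex shape constraints are further examples.

For the fits computed on $V-1$ folds, and for averages of them, there are very general oracle inequalities, due to van der Vaart, Dudoit and van der Laan \cite{vdl} and Lecu\'e and Mitchell \cite{lm}. The difficulty lies in the last step. The fit on the whole sample, which we call the \emph{refit}, is never evaluated on held-out data, and some argument must connect it to the fits that were.

The known arguments use assumptions on the covariates or on the range of the tuning parameter. Homrighausen and McDonald \cite{hm} proved persistence, in the sense of Greenshtein and Ritov \cite{gr}, when the range is restricted. Chetverikov, Liao and Chernozhukov \cite{clc} obtained nearly optimal rates under sparsity, together with small-ball and sparse eigenvalue conditions. Precise results for Gaussian covariates with $p$ proportional to $n$ were given by Miolane and Montanari \cite{mm} and by Zhu and Jiang \cite{zj}. Chatterjee and Jafarov \cite{cj} bounded the in-sample error with essentially no condition on the design and with an exponentially large, data-dependent range. To do so they changed the way in which the parameter is carried over to the whole sample, and they asked for a comparable result about traditional cross-validation.

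A second line of work connects the refit to the other fits through algorithmic stability \cite{be}. The Lasso is not uniformly stable \cite{xcm}. Weaker forms of stability, and the consistency of cross-validated risk estimates, have been established in high dimensions under conditions on the covariates, usually combined with strong convexity; see \cite{rzm,patil,zarm,stab} and the discussion in \cite{bellec}.

The purpose of this paper is to show that convexity can take the place of these assumptions. We study traditional cross-validation and out-of-sample error, and our only distributional condition concerns $\ve$. Section \ref{mainsec} contains the oracle inequality. Section \ref{gensec} states the principle behind it and gives two further applications. The proofs are in Sections \ref{proofsec} and \ref{restsec}.

Several ingredients have precedents. In a convex problem, the sign of a nonzero training residual agrees with that of the leave-one-out residual computed with the same unnormalized penalty. Gibbs, Cherian and Cand\`es \cite{gcc} use a fact of this kind in quantile regression, with consistency results in a proportional Gaussian model. Bounding a generalization error by adding fresh points and counting subsets is familiar from random sampling in geometry \cite{cs} and from sample compression \cite{cg}. Those arguments use the fact that most observations can be deleted without changing the solution, which is false for least squares. We use instead an inequality of Tuza \cite{tuza} on pairs of sets. With a single fresh point, our count becomes a tournament argument like the one used for the jackknife+ \cite{bcrt}.

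\section{Main result}\label{mainsec}
Consider the model \eqref{model}. Assume that there are positive constants $\sigma$, $\tau$ and $\kappa$ such that, almost surely,
\begin{equation}\label{noise}
\ee(e^{t\ve}\mid x)\le e^{\sigma^2t^2/2}\ \text{ for all } t\in\rr\,,\qquad
\pp(\ve\in S\mid x)\ge\kappa\,\mathrm{Leb}(S)\ \text{ for all Borel } S\subseteq[-\tau,\tau]\,.
\end{equation}
The errors may be heteroskedastic. If they are $N(0,\sigma^2)$ and independent of $x$, then \eqref{noise} holds for every $\tau$, with $\kappa$ equal to their density at $\tau$. None of these constants is used by the procedure.

Since nothing is assumed about the tails of $x$, we measure the prediction error of a function $f$ by the truncated loss
\[
\ce(f):=\ee_x\min\{(f(x)-f^*(x))^2,\tau^2\}\,,
\]
where $\ee_x$ integrates over a fresh covariate only. If $|f^*|\le\tau/2$, then $\ce(f)$ is an upper bound on the ordinary mean squared error of $f$ clipped to $[-\tau/2,\tau/2]$.

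Let $(g_\lambda)_{\lambda\in\Lambda}$ be a family of $M$ penalties, and let $V\ge2$ be a divisor of $n$. The procedure is as follows.
\begin{enumerate}[1.]
\item Split $\{1,\ldots,n\}$ into folds $I_1,\ldots,I_V$ of equal size, uniformly at random and independently of the data.
\item For each $\lambda$, let $\hf_\lambda$ be the fit with penalty $g_\lambda$ on the whole sample, and let $\hf_{\lambda,v}$ be the fit on the complement of $I_v$. For $i\in I_v$, define the training and held-out residuals
\[
r_{\lambda,i}:=y_i-\hf_\lambda(x_i)\,,\qquad e_{\lambda,i}:=y_i-\hf_{\lambda,v}(x_i)\,.
\]
\item Choose a nonempty search range $\hat\Lambda\subseteq\Lambda$. It may depend on the data in any way, and the usual choice is $\hat\Lambda=\Lambda$.
\item Let $\hl$ minimize $\cv(\lambda):=n^{-1}\sum_{i=1}^n e_{\lambda,i}^2$ over $\hat\Lambda$.
\item Report the refit $\hf^{\cv}:=\hf_\hl$.
\end{enumerate}
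Write $r_i$ and $e_i$ for the residuals at $\lambda=\hl$. Our bounds involve two statistics,
\[
\Phi:=\frac1n\sum_{i=1}^n\min\{|e_i|,2\tau\}\,1_{\{e_ir_i\le0\}}\,,\qquad
\pi(\delta):=\frac1n\#\{i:|r_i|\le\delta\}\,.
\]
The first is a weighted count of the residuals that change sign on refitting. The second is the fraction of the data that the refit interpolates to within $\delta$. The following theorem is our main result. We write $\ee(Z;\Omega)$ for $\ee(Z1_\Omega)$.

\begin{thm}\label{mainthm}
Assume \eqref{noise}. Fix any $\lambda_0\in\Lambda$, let $\Omega$ be the event $\{\lambda_0\in\hat\Lambda\}$, and put
\[
R:=\ee\bigl(\hf_{\lambda_0,1}(x)-f^*(x)\bigr)^2\,,\qquad \rho:=\frac{V\log(3M)}{n}\,,\qquad C:=3\sigma+5\sqrt{\tau/\kappa}\,.
\]
Then
\begin{equation}\label{main1}
\sqrt{\ee(\ce(\hf^{\cv});\Omega)}\le\sqrt R+C\sqrt\rho+\sqrt{\frac{8}{\kappa}\,\ee(\Phi;\Omega)}\,.
\end{equation}
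Moreover, for every $\delta>0$,
\begin{equation}\label{main2}
\ee(\Phi;\Omega)\le10\tau\biggl(\ee(\pi(\delta);\Omega)+\frac{\sigma^2+R}{V\delta^2}+\rho\biggr)\,.
\end{equation}
\end{thm}

\begin{cor}\label{maincor}
Consider a sequence of problems in which $\sigma,\tau,\kappa$ are fixed, $\hat\Lambda=\Lambda$ and $V\log(3M)=o(n)$. Everything else may change with $n$. Choose $\lambda_0$ to minimize $R$.
\begin{enumerate}[(a)]
\item Suppose that $R$ is bounded, and that $\pi(\delta_n)\to0$ in probability for some $\delta_n$ with $V\delta_n^2\to\infty$. Then $\ee\,\ce(\hf^{\cv})\le R+o(1)$.
\item Suppose that $R\to0$ and that $\pi(0)\to0$ in probability. Then $\ee\,\ce(\hf^{\cv})\to0$ if and only if $\Phi\to0$ in probability. Here $V$ may be fixed.
\end{enumerate}
\end{cor}

\noindent{\it\underline{Remarks}}
\begin{enumerate}[1.]
\item With $\lambda_0$ chosen as in the corollary, $R$ is the risk of the best candidate trained on $n-n/V$ observations. This is the usual benchmark for cross-validation. Part (a) says that with many folds the refit attains it, unless a positive fraction of its residuals are of order $V^{-1/2}$ or smaller. Part (b) says that with five or ten folds, the residuals reveal whether consistency has survived refitting.

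\item Compared with the results on the refit discussed in the introduction, the theorem has the following features.
\begin{enumerate}[(i)]
\item The law of $x$ is arbitrary. There is no moment, eigenvalue or small-ball condition.
\item There is no sparsity assumption, and the model may be misspecified.
\item The penalties need not be smooth or strictly convex, and their number may be $e^{o(n/V)}$.
\item No dimension or measure of complexity appears, and $R$ has leading constant one. The bound therefore remains informative when no candidate is consistent, as when $p$ is proportional to $n$.
\end{enumerate}

\item The condition on $\pi$ does not ask that leverages be small, only that they stay away from one. By Lemma \ref{app1}, $r_{\lambda,i}$ is a nondecreasing $1$-Lipschitz function of $y_i$. Write its derivative as $1-h_i$. For Gaussian errors, a change of variables gives
\[
\pp(|r_{\lambda,i}|\le\delta)\le\pp(h_i>1-\eta)+\frac{\delta}{\eta\sigma}\qquad\text{for all }\eta\in(0,1)\,.
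\]
One can also enforce the condition, by removing from $\hat\Lambda$ every $\lambda$ for which more than $\eta n$ training residuals lie in $[-\delta,\delta]$. Then $\pi(\delta)\le\eta$ on $\Omega$, and the theorem gives a bound with no random terms. (If every $\lambda$ is removed, $\Omega$ fails and the output is immaterial.)

\item Neither of the first two terms in \eqref{main2} can be omitted. Let $x$ be uniform on $[0,1]$, let $f^*=0$, let the errors be $N(0,1)$, and take $M=1$.

First let $\mathcal F$ consist of all measurable functions, with $g=0$. Every function that interpolates the data is a minimizer. Off the training points we may take the fit to be $0$ for samples of size less than $n$, and $\tau$ for samples of size $n$. Then $R=0$ and $\ce(\hf^{\cv})=\tau^2$, for every $V$.

Next let $\mathcal F$ consist of the functions $c+s$, with $c$ constant and $s$ finitely supported. Let $g(c+s)=(2n)^{-1}\sum_x s(x)^2-bc$ if $s\ge0$, and $g=\infty$ otherwise. On $m$ observations the residuals are $\frac{m}{m+n}(y_i-c)_+-(c-y_i)_+$, and $c$ is the value at which their average equals $-b$. Fix $V$ and take $b=V/((2V-1)\sqrt{2\pi})$. Then $c\to0$ in mean square for $m=n-n/V$, whereas $c$ has a positive limit for $m=n$. So $R\to0$ and $\pi(\delta_n)\to0$ whenever $\delta_n\to0$, and yet the refit is inconsistent.

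\item The theorem concerns random designs and truncated loss, and the lower bound in \eqref{noise} excludes discrete responses. If $\ee\,\pi(\delta)=O(\delta)$ and $R$ is bounded, then \eqref{main2} gives $\ee\,\Phi=O(V^{-1/3}+\rho)$. We do not claim that this exponent is optimal, and in special models the observable bound \eqref{main1} may be much smaller.
\end{enumerate}

\section{A general principle and two applications}\label{gensec}
Call a measurable function $\psi(x,y,t)$ with values in $[0,1]$ a \emph{score} if, for every $x$ and $y$, it is nondecreasing in $t$ on $(-\infty,y]$ and nonincreasing in $t$ on $[y,\infty)$. Thus a prediction $t$ never loses by moving toward the response. The next theorem says that the test score of a convex fit cannot exceed its training score by much more than it could for a function chosen before seeing the data.

\begin{thm}\label{genthm}
Let $(x_i,y_i)_{i\le n}$ be i.i.d.~from any distribution, let $\hf$ be the fit with any penalty, and let $\psi$ be a score. With $(x,y)$ a fresh observation, put
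\[
\alpha:=\ee\bigl(\psi(x,y,\hf(x))\mid\text{\rm data}\bigr)\,,\qquad
\hat\alpha:=\frac1n\sum_{i=1}^n\psi(x_i,y_i,\hf(x_i))\,.
\]
Then for every $\theta\in(0,1)$,
\begin{equation}\label{gen}
\ee\exp\biggl(\frac{n\theta}{1-\theta}\bigl((1-\theta)^2\alpha-\hat\alpha\bigr)\biggr)\le\frac1\theta\,.
\end{equation}
In particular, $\ee\exp(n\alpha/4-n\hat\alpha)\le2$.
\end{thm}

The inequality is one-sided, but for signs it applies in both directions. If $\phi(x,y)$ takes values in $[0,1]$, then $\phi1_{\{t\ge y\}}$ and $1-\phi1_{\{t>y\}}$ are both scores. Hence, if no training residual is exactly zero, the training and test averages of $\phi(x,y)1_{\{\hf(x)>y\}}$ differ by $O(\sqrt{\log n/n})$ with high probability. This holds however badly $\hf$ overfits in other respects.

Our first application passes from fixed designs to random designs. This step is normally carried out by comparing empirical and population norms uniformly over a class. That requires a complexity bound or a small-ball condition, and leaves a remainder that depends on the class \cite{bbm,mendelson,kpr}. For the fit itself, no such condition is needed.

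\begin{cor}\label{transfer}
In the model \eqref{model}, assume only that $\pp(\ve\ge\tau\mid x)$ and $\pp(\ve\le-\tau\mid x)$ are almost surely at least $\gamma>0$. Then for every $s>0$, with probability at least $1-2Me^{-s}$,
\[
\ce(\hf_\lambda)\le\frac4\gamma\biggl(\frac1n\sum_{i=1}^n\bigl(\hf_\lambda(x_i)-f^*(x_i)\bigr)^2+\frac{\tau^2s}{n}\biggr)\qquad\text{for all }\lambda\in\Lambda\,.
\]
\end{cor}

So an in-sample guarantee for any rule that selects among $M$ convex fits yields an out-of-sample guarantee, even when the norm of the selected estimate is not controlled.

Our second application concerns $V=n$, where the term $\rho$ makes Theorem \ref{mainthm} uninformative. It shows that a convex procedure that does not nearly interpolate is stable at a typical test point, whatever the law of the covariates.

\begin{thm}\label{loo}
Consider a sequence of problems with $N(0,\sigma^2)$ errors independent of $x$, where $\sigma>0$ is fixed and everything else may change with $n$. Take $V=n$ and $M=1$. Let $\hf$ be the fit on the whole sample, and $\hf^-$ the fit without the last observation. Assume that:
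\begin{enumerate}[(i)]
\item The leave-one-out error $n^{-1}\sum_i e_i^2$ is bounded in probability.
\item $\pi(\delta_n)\to0$ in probability for some $\delta_n$ with $n\delta_n^2\to\infty$.
\end{enumerate}
Then $\hf(x)-\hf^-(x)\to0$ in probability. Moreover, for every bounded Lipschitz function $\ell$,
\[
\frac1n\sum_{i=1}^n\ell(e_i)-\ee\bigl(\ell(y-\hf(x))\mid\text{\rm data}\bigr)\to0\quad\text{in probability.}
\]
\end{thm}

\section{Proofs of Theorems \ref{genthm} and \ref{mainthm}}\label{proofsec}
We begin with a deterministic lemma. Suppose that each observation $i$ is given a set $H_i\subseteq\rr$ that is either empty or an interval containing $y_i$. Say that a function $f$ \emph{hits} $i$ if $f(x_i)\in H_i$.

\begin{lmm}\label{count}
Let $U$ be a finite set of observations, let $G$ be a penalty, and let $0\le m<|U|$. For each $B\subseteq U$ of size $|U|-m$, let $f_B$ be a minimizer of $\frac12\sum_{i\in B}(y_i-f(x_i))^2+G(f)$, and let $W_B$ be the number of $i\in B$ that $f_B$ hits. Let $\mathcal B$ be the collection of those $B$ for which $f_B$ hits every $i\in U\setminus B$. Then for every $\theta\in(0,1)$,
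\[
\sum_{B\in\mathcal B}(1-\theta)^{W_B}\le\theta^{-m}\,.
\]
\end{lmm}
\begin{proof}
Put $S_B:=U\setminus B$ and $T_B:=\{i\in B: f_B\text{ hits }i\}$. By Lemma \ref{app2} of the Appendix, it suffices to show that distinct $B,B'\in\mathcal B$ cannot satisfy $S_B\cap T_{B'}=S_{B'}\cap T_B=\emptyset$. Suppose that they do. Write $f=f_B$, $f'=f_{B'}$ and $d_i=f'(x_i)-f(x_i)$. Apply Lemma \ref{app1} to each minimizer, with the other as competitor, and add. The penalties cancel, leaving
\begin{equation}\label{exchange}
\sum_{i\in B\cap B'}d_i^2+\sum_{i\in B\setminus B'}(y_i-f(x_i))\,d_i+\sum_{i\in B'\setminus B}(y_i-f'(x_i))(-d_i)\le0\,.
\end{equation}
Take $i\in B\setminus B'$. Then $i\in S_{B'}$, so $f'$ hits $i$ and $f$ does not. The interval $H_i$ therefore contains $y_i$ and $f'(x_i)$ but not $f(x_i)$. It follows that $y_i-f(x_i)$ and $d_i$ are nonzero and have the same sign. So every term of the second sum in \eqref{exchange} is strictly positive. By symmetry, so is every term of the third. These sums are nonempty, which contradicts \eqref{exchange}.
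\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Fix $m\ge0$ and extend the sample to $n+m$ i.i.d.~observations. Let $\omega_1,\ldots,\omega_{n+m}$ be independent uniform variables on $[0,1]$, independent of the observations, and put
\[
H_i:=\{t:\psi(x_i,y_i,t)>\omega_i\}\,.
\]
Since $\psi$ is a score, each $H_i$ is empty or an interval containing $y_i$. Apply Lemma \ref{count} with $G=ng$ and take expectations. Each of the $\binom{n+m}{m}$ sets $B$ makes the same contribution. Take $B=\{1,\ldots,n\}$ and condition on the observations in $B$. Then $B\in\mathcal B$ with probability $\alpha^m$. Independently of this event and of each other, the points $i\in B$ are hit with probabilities $\psi_i:=\psi(x_i,y_i,\hf(x_i))$. Hence
\[
\binom{n+m}{m}\,\ee\biggl((\theta\alpha)^m\prod_{i=1}^n(1-\theta\psi_i)\biggr)\le1\,.
\]
Multiply by $(1-\theta)^m$ and sum over $m\ge0$. The negative binomial series gives
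\[
\ee\biggl(\bigl(1-\theta(1-\theta)\alpha\bigr)^{-(n+1)}\prod_{i=1}^n(1-\theta\psi_i)\biggr)\le\frac1\theta\,.
\]
The first factor is at least $\exp(n\theta(1-\theta)\alpha)$, and $1-\theta\psi_i\ge\exp(-\theta\psi_i/(1-\theta))$. This proves \eqref{gen}. The last assertion is the case $\theta=1/2$.
\end{proof}

We turn to Theorem \ref{mainthm}, and may assume that $R<\infty$. Let $k:=n/V$ and $l:=n-k$, and write $\ee'(Z):=\ee(Z;\Omega)$. We will often use the following consequence of Lemma \ref{app3}:
\begin{equation}\label{max}
\text{if }\ \ee\exp(\xi_{\lambda,v})\le2\ \text{ for all }\lambda\text{ and }v,\ \text{ then }\ \ee'\biggl(\frac1n\sum_{v=1}^V\xi_{\hl,v}\biggr)\le\rho\,.
\end{equation}
The first step is an oracle inequality of the standard kind \cite{vdl,lm}. It does not use convexity.

\begin{lmm}\label{fold}
Let $a:=\ee'\bigl(V^{-1}\sum_v\ce(\hf_{\hl,v})\bigr)$. Then $\sqrt a\le\sqrt R+(2\sigma+\tau)\sqrt{2\rho}$.
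\end{lmm}
\begin{proof}
For $i\in I_v$ let $u_{\lambda,i}:=\hf_{\lambda,v}(x_i)-f^*(x_i)$. Then $\cv(\lambda)=n^{-1}\sum_i\ve_i^2+Q_\lambda-2N_\lambda$, where
\[
Q_\lambda:=\frac1n\sum_{i=1}^n u_{\lambda,i}^2\,,\qquad N_\lambda:=\frac1n\sum_{i=1}^n\ve_iu_{\lambda,i}\,.
\]
Let $q:=\ee'(Q_\hl)$. This is finite, because $Q_\hl\le2\cv(\lambda_0)+2n^{-1}\sum_i\ve_i^2$ on $\Omega$. Since $\cv(\hl)\le\cv(\lambda_0)$ on $\Omega$ and $\ee\,Q_{\lambda_0}=R$,
\[
q\le R+2\,\ee|N_{\lambda_0}|+2\,\ee'(N_\hl)\,.
\]
Given the folds, all the covariates, and the responses outside $I_v$, the $u_{\lambda,i}$ with $i\in I_v$ are constants, and the corresponding errors are independent and satisfy \eqref{noise}. In particular they have mean zero and variance at most $\sigma^2$. Hence $\ee|N_{\lambda_0}|\le\sigma\sqrt{R/k}\le\sigma\sqrt{R\rho}$. It also follows that \eqref{max} applies to
\[
\xi_{\lambda,v}=\sum_{i\in I_v}\bigl(t\ve_iu_{\lambda,i}-t^2\sigma^2u_{\lambda,i}^2/2\bigr)
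\]
for every $t>0$. So $\ee'(N_\hl)\le t\sigma^2q/2+\rho/t$, and optimizing over $t$ gives $\ee'(N_\hl)\le\sigma\sqrt{2q\rho}$. Therefore
\[
\bigl(\sqrt q-\sigma\sqrt{2\rho}\bigr)^2\le R+2\sigma\sqrt{R\rho}+2\sigma^2\rho\le\bigl(\sqrt R+\sigma\sqrt{2\rho}\bigr)^2\,,
\]
and so $\sqrt q\le\sqrt R+2\sigma\sqrt{2\rho}$.

Next, a random variable $Z$ with values in $[0,\tau^2]$ satisfies $\ee\,e^{-tZ}\le\exp(-(t-t^2\tau^2/2)\,\ee Z)$ for $t>0$. Conditioning on the folds and the data outside $I_v$, we see that \eqref{max} applies to
\[
\xi_{\lambda,v}=k(t-t^2\tau^2/2)\,\ce(\hf_{\lambda,v})-t\sum_{i\in I_v}\min\{u_{\lambda,i}^2,\tau^2\}\,.
\]
Thus $a\le q+t\tau^2a/2+\rho/t$. Optimizing over $t$ gives $a\le q+\tau\sqrt{2a\rho}$, whence $\sqrt a\le\sqrt q+\tau\sqrt{2\rho}$.
\end{proof}

Next we bound the distance between the refit and the fits on $V-1$ folds. For a function $f$, let $[f](x)$ denote $f(x)-f^*(x)$ clipped to $[-\tau,\tau]$, so that $\ce(f)=\ee_x[f]^2$.

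\begin{lmm}\label{dist}
\[
\ee'\biggl(\frac1V\sum_{v=1}^V\ee_x\bigl([\hf_\hl]-[\hf_{\hl,v}]\bigr)^2\biggr)\le\frac8\kappa\,\ee'(\Phi)+\frac{16\tau}{\kappa}\,\rho\,.
\]
\end{lmm}
\begin{proof}
Fix $\lambda$ and $v$, and condition on the folds and the data outside $I_v$. Then $h:=\hf_{\lambda,v}$ is a fixed function. The refit $\hf_\lambda$ is a fit on the $k$ i.i.d.~observations in $I_v$, with the penalty
\[
f\mapsto\frac nk\,g_\lambda(f)+\frac1{2k}\sum_{i\notin I_v}(y_i-f(x_i))^2\,.
\]
Define
\[
\psi(x,y,t):=\frac{\min\{|y-h(x)|,2\tau\}}{2\tau}\,1_{\{(y-h(x))(y-t)\le0\}}\,.
\]
As a function of $t$ this is a multiple of $1_{\{t\ge y\}}$ or of $1_{\{t\le y\}}$, so it is a score. Let $\alpha_{\lambda,v}$ and $\hat\alpha_{\lambda,v}$ be its test average and its average over $I_v$, evaluated at $\hf_\lambda$. By Theorem \ref{genthm}, \eqref{max} applies to $k\alpha_{\lambda,v}/4-k\hat\alpha_{\lambda,v}$. Since $V^{-1}\sum_v\hat\alpha_{\hl,v}=\Phi/(2\tau)$, we get
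\begin{equation}\label{alpha}
\ee'\biggl(\frac1V\sum_{v=1}^V\alpha_{\hl,v}\biggr)\le\frac2\tau\,\ee'(\Phi)+4\rho\,.
\end{equation}
Now fix $x$. If $\ve$ lies strictly between $[h](x)$ and $[\hf_\lambda](x)$, then $y$ lies between $h(x)$ and $\hf_\lambda(x)$, and $\min\{|y-h(x)|,2\tau\}\ge|\ve-[h](x)|$. Integrating over such $\ve$ by means of \eqref{noise}, and then over $x$, gives
\[
\alpha_{\lambda,v}\ge\frac{\kappa}{4\tau}\,\ee_x\bigl([\hf_\lambda]-[h]\bigr)^2\,.
\]
Together with \eqref{alpha}, this proves the lemma.
\end{proof}

It remains to count the changes of sign. For a given $\lambda$, take
\begin{equation}\label{hdef}
H_i:=\{t: r_{\lambda,i}(y_i-t)\le0\}\,.
\end{equation}
This is either a closed half-line with endpoint $y_i$ or the whole line, and it does not depend on the folds. Let $D_{\lambda,v}$ be the number of $i\in I_v$ that $\hf_{\lambda,v}$ hits, and let $W_{\lambda,v}$ be the number of $i\notin I_v$ that it hits. We first bound $W_{\lambda,v}$, which concerns observations used by both fits. A related comparison of the two objectives appears in \cite{clc}.

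\begin{lmm}\label{inside}
For every $\delta>0$,
\[
\frac{1}{Vl}\sum_{v=1}^VW_{\hl,v}\le\pi(\delta)+\frac{\cv(\hl)}{V\delta^2}\,.
\]
\end{lmm}
\begin{proof}
The statement is deterministic, so we drop $\hl$ from the notation. Let $c:=l/n=1-1/V$ and $d_{v,i}:=\hf_v(x_i)-\hf(x_i)$. By Lemma \ref{app1},
\[
\sum_{i=1}^n r_id_{v,i}\le n\bigl(g(\hf_v)-g(\hf)\bigr)\,,\qquad
-\sum_{i\notin I_v}(r_i-d_{v,i})d_{v,i}\le l\bigl(g(\hf)-g(\hf_v)\bigr)\,.
\]
Add $c$ times the first inequality to the second. Since $d_{v,i}=r_i-e_i$ for $i\in I_v$,
\[
\sum_{i\notin I_v}d_{v,i}^2\le\frac1V\sum_{i\notin I_v}r_id_{v,i}+c\sum_{i\in I_v}r_i(e_i-r_i)\,.
\]
Use $r_id_{v,i}/V\le d_{v,i}^2/2+r_i^2/(2V^2)$ and sum over $v$. This gives
\[
\sum_{v=1}^V\sum_{i\notin I_v}d_{v,i}^2\le\sum_{i=1}^n\bigl(2c\,r_ie_i-(3c-1)r_i^2\bigr)\le\frac{c^2}{3c-1}\sum_{i=1}^ne_i^2\le\frac n2\,\cv\,,
\]
where the last step uses $1/2\le c\le1$. If $\hf_v$ hits $i$, then $|d_{v,i}|\ge|r_i|$, so either $|r_i|\le\delta$ or $|d_{v,i}|>\delta$. Each $i$ lies outside exactly $V-1$ folds. Hence
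\[
\sum_{v=1}^VW_v\le(V-1)n\,\pi(\delta)+\frac{n\,\cv}{2\delta^2}\,.
\]
Divide by $Vl=(V-1)n$, and note that $2(V-1)\ge V$.
\end{proof}

The next lemma carries this bound over to the held-out observations.

\begin{lmm}\label{outside}
For all $\lambda$ and $v$, we have $\ee\exp(D_{\lambda,v}/5-kW_{\lambda,v}/l)\le2$.
\end{lmm}
\begin{proof}
Condition on the data. The complement $B$ of $I_v$ is then a uniformly random set of size $l$, and the two counts are functions $D_B$ and $W_B$ of it. For $0\le m\le k$, the number $\binom{D_B}{m}$ counts the sets $U\supseteq B$ of size $l+m$ such that the fit on $B$ hits all of $U\setminus B$. Sum first over $B$ with $U$ fixed, and apply Lemma \ref{count} with $G=lg_\lambda$ and $\theta=k/n$. We obtain
\[
\ee\biggl(\binom{D_B}{m}(1-\theta)^{W_B}\biggr)\le\theta^{-m}\binom{n}{l+m}\bigg/\binom nl\le\biggl(\frac{k}{\theta l}\biggr)^m=\Bigl(\frac nl\Bigr)^m\le2^m\,.
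\]
Multiplying by $4^{-m}$ and summing over $m$ gives $\ee\bigl((5/4)^{D_B}(1-\theta)^{W_B}\bigr)\le2$. Finally, $\log(5/4)\ge1/5$ and $1-\theta=l/n\ge\exp(-k/l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $[\hf_\hl]=[\hf_{\hl,v}]+([\hf_\hl]-[\hf_{\hl,v}])$. Apply the triangle inequality in $L^2$, integrating over $\Omega$, over $x$ and over a uniformly chosen $v$. By Lemmas \ref{fold} and \ref{dist},
\[
\sqrt{\ee'\bigl(\ce(\hf^{\cv})\bigr)}\le\sqrt R+\bigl(2\sqrt2\,\sigma+\sqrt2\,\tau+4\sqrt{\tau/\kappa}\bigr)\sqrt\rho+\sqrt{8\,\ee'(\Phi)/\kappa}\,.
\]
Condition \eqref{noise} implies $2\kappa\tau\le1$, so $\sqrt2\,\tau\le\sqrt{\tau/\kappa}$. This proves \eqref{main1}.

Next, $\Phi\le2\tau n^{-1}\sum_vD_{\hl,v}$. By Lemma \ref{outside}, \eqref{max} and Lemma \ref{inside},
\[
\ee'\biggl(\frac1n\sum_{v=1}^VD_{\hl,v}\biggr)\le5\,\ee'\biggl(\frac1{Vl}\sum_{v=1}^VW_{\hl,v}\biggr)+5\rho\le5\biggl(\ee'(\pi(\delta))+\frac{\ee'(\cv(\hl))}{V\delta^2}+\rho\biggr)\,.
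\]
Since $\ee'(\cv(\hl))\le\ee\,\cv(\lambda_0)\le\sigma^2+R$, this proves \eqref{main2}.
\end{proof}

\section{Proofs of Corollaries \ref{maincor} and \ref{transfer} and Theorem \ref{loo}}\label{restsec}

\begin{proof}[Proof of Corollary \ref{maincor}]
The statistics $\pi(\delta)$ and $\Phi$ are bounded, so for them convergence in probability implies convergence in mean. Part (a) and the `if' half of part (b) therefore follow directly from Theorem \ref{mainthm}.

For the converse, suppose that $\ee\,\ce(\hf^{\cv})\to0$. Condition as in the proof of Lemma \ref{dist}, and let $\psi^\circ$ be the function $\psi$ of that proof with $\le0$ replaced by $<0$. Then $1-\psi^\circ$ is a score. Let $b_{\lambda,v}$ and $\hat b_{\lambda,v}$ be the test average of $\psi^\circ$ and its average over $I_v$, evaluated at $\hf_\lambda$. For fixed $\theta\in(0,1)$, Theorem \ref{genthm} and Lemma \ref{app3} give
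\[
(1-\theta)^2\bigl(1-\ee\,b_{\hl,v}\bigr)\le1-\ee\,\hat b_{\hl,v}+\frac{\log(1+M/\theta)}{k\theta}\,.
\]
Hence $\ee\,\hat b_{\hl,v}\le2\theta+\ee\,b_{\hl,v}+o(1)$, uniformly in $v$. If $y$ lies between $h(x)$ and $\hf_\lambda(x)$, then
\[
\min\{|y-h(x)|,2\tau\}\le\min\{|\hf_\lambda(x)-h(x)|,2\tau\}\le2\,|[\hf_\lambda](x)|+2\,|[h](x)|\,.
\]
So $b_{\lambda,v}\le\tau^{-1}\bigl(\ce(\hf_\lambda)^{1/2}+\ce(\hf_{\lambda,v})^{1/2}\bigr)$. By our supposition and Lemma \ref{fold}, it follows that $V^{-1}\sum_v\ee\,b_{\hl,v}\to0$. On the other hand, $V^{-1}\sum_v\hat b_{\hl,v}\ge\Phi/(2\tau)-\pi(0)$. Thus $\limsup\ee\,\Phi\le4\tau\theta$, and $\theta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transfer}]
With $\ve=y-f^*(x)$ and $u=t-f^*(x)$, put
\[
\psi(x,y,t):=\tau^{-2}\bigl(1_{\{\ve\ge\tau\}}\min\{u_+,\tau\}^2+1_{\{\ve\le-\tau\}}\min\{(-u)_+,\tau\}^2\bigr)\,.
\]
If $\ve\ge\tau$, this is nondecreasing in $t$ and constant for $t\ge y$. The case $\ve\le-\tau$ is symmetric, so $\psi$ is a score. At $\hf_\lambda$ we have $\alpha\ge\gamma\,\ce(\hf_\lambda)/\tau^2$ and $\hat\alpha\le(n\tau^2)^{-1}\sum_i(\hf_\lambda(x_i)-f^*(x_i))^2$. By Theorem \ref{genthm} and Markov's inequality, $\alpha\le4\hat\alpha+4s/n$ with probability at least $1-2e^{-s}$. Now take a union bound over $\lambda$.
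\end{proof}

\begin{proof}[Proof of Theorem \ref{loo}]
For a set $J$ of $n$ observations and $j\in J$, let $w(J,j)$ be the number of $i\in J\setminus\{j\}$ at which the residuals of the fits on $J$ and on $J\setminus\{j\}$ have a nonpositive product. By Lemma \ref{inside} with $V=n$ and the two hypotheses, the average of $w(J,j)/(n-1)$ over $j$ tends to zero in probability. By exchangeability, $\ee\,w(J,j)=o(n)$. Choose integers $w_n\ge1$ such that $w_n=o(n)$ and $\pp(w(J,j)>w_n)\to0$.

Now take $J=\{1,\ldots,n\}$, define $H_i$ by \eqref{hdef}, and let $(x_0,y_0)$ be one more independent observation. For $j\in J$, let $f_j$ be the fit on $J\setminus\{j\}$, and let $f_j'$ be the fit on $J_j:=(J\setminus\{j\})\cup\{0\}$. Lemma \ref{count} applies to each of these two families with $U=J$ and $m=1$. The respective penalties are $(n-1)g(f)$ and $ng(f)+\frac12(y_0-f(x_0))^2$.

The function $f_j$ hits $w(J,j)$ points of $J\setminus\{j\}$. The function $f_j'$ hits at most $w(J,j)+w(J_j,0)$ of them, since at every other point the fits on $J$, $J\setminus\{j\}$ and $J_j$ have nonzero residuals of the same sign. Call $j$ \emph{regular} if $w(J,j)\le w_n$ and $w(J_j,0)\le w_n$. Take $\theta=1/(2w_n+1)$, so that $(1-\theta)^{2w_n}\ge1/3$. By Lemma \ref{count}, at most $6(2w_n+1)$ regular indices $j$ are hit by $f_j$ or by $f_j'$. Exchangeability now gives
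\[
\pp(f_n\text{ or }f_n'\text{ hits }n)\le\frac{6(2w_n+1)}{n}+2\,\pp(w(J,n)>w_n)\to0\,.
\]
If $y_n$ lies between $f_n(x_n)$ and $f_n'(x_n)$, then one of the two functions hits $n$. The pair $(f_n',f_n)$ has the same law as $(\hf,\hf^-)$ and is independent of $(x_n,y_n)$. Therefore
\[
\pp\bigl(y\text{ lies between }\hf(x)\text{ and }\hf^-(x)\bigr)\to0\,.
\]
The normal density is bounded below on $[-\tau,\tau]$, so $\ee\bigl|[\hf](x)-[\hf^-](x)\bigr|\to0$ for every fixed clipping level $\tau$. The variable $\hf^-(x)-f^*(x)$ has the law of $\ve_n-e_n$, which is bounded in probability by (i) and exchangeability. Letting $\tau$ grow, we conclude that $\hf(x)-\hf^-(x)\to0$ in probability.

For the last assertion, we may assume that $\ell$ takes values in $[0,1]$. Lemma 9 of Bousquet and Elisseeff \cite{be} states that, for any algorithm that is symmetric in the observations,
\[
\ee\biggl(\frac1n\sum_{i=1}^n\ell(e_i)-\ee\bigl(\ell(y-\hf(x))\mid\text{data}\bigr)\biggr)^2\le\frac1{2n}+3\,\ee\bigl|\ell(y-\hf(x))-\ell(y-\hf^-(x))\bigr|\,.
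\]
The right-hand side tends to zero because $\ell$ is bounded and Lipschitz.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{thm}{0}
\setcounter{equation}{0}
\section*{Appendix}
The three lemmas below are known. Their proofs are short, so we include them.

\begin{lmm}\label{app1}
Let $G$ be a penalty, and suppose that $f$ minimizes $\frac12\sum_{i\in B}(y_i-f(x_i))^2+G(f)$. Then $G(f)<\infty$, and for every $f'\in\mathcal F$,
\[
\sum_{i\in B}(y_i-f(x_i))(f'(x_i)-f(x_i))\le G(f')-G(f)\,.
\]
\end{lmm}
\begin{proof}
The minimum is finite because $G$ is not identically infinite. Compare the objective at $f$ with its value at $f+t(f'-f)$ for $t\in(0,1)$. By convexity, the penalty increases by at most $t(G(f')-G(f))$. Divide by $t$ and let $t\to0$.
\end{proof}

\begin{lmm}[Tuza \cite{tuza}]\label{app2}
Let $(S_j,T_j)$ be finitely many pairs of finite sets with $S_j\cap T_j=\emptyset$. Suppose that whenever $j\ne j'$, at least one of $S_j\cap T_{j'}$ and $S_{j'}\cap T_j$ is nonempty. Then for every $\theta\in(0,1)$,
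\[
\sum_j\theta^{|S_j|}(1-\theta)^{|T_j|}\le1\,.
\]
\end{lmm}
\begin{proof}
Mark each element independently with probability $\theta$. The $j$th term is the probability that all of $S_j$ and none of $T_j$ is marked. By hypothesis, these events are disjoint.
\end{proof}

\begin{lmm}\label{app3}
If $\ee\exp(\xi_j)\le c$ for $j=1,\ldots,M$, then $\ee\max\{0,\xi_1,\ldots,\xi_M\}\le\log(1+cM)$.
\end{lmm}
\begin{proof}
The maximum is at most $\log(1+\sum_j\exp(\xi_j))$. Apply Jensen's inequality.
\end{proof}

\end{document}
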